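# Energy stability of unsplit high-resolution schemes up to Courant number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The corner transport upwind (CTU) method and the wave propagation algorithm are commonly run with time steps that respect only the one-dimensional CFL condition in each direction. For systems with non-commuting flux matrices, and in the presence of limiters, this practice has lacked a proof. We decide the question for linear symmetric hyperbolic systems. In two dimensions both methods dissipate an explicit energy up to Courant number one, without a limiter or with the minmod, van Leer or MC limiter, and they converge for all $L^2$ data. In three dimensions the corresponding statement is false for the schemes of Saltzman and of Langseth and LeVeque. For the latter, no positive Courant number suffices for all systems. Changing at most two constants in these schemes restores energy stability and convergence up to Courant number one.

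## 1. Introduction

Symmetric hyperbolic systems describe acoustic, elastic and electromagnetic waves, as well as small perturbations of compressible flows. They are often discretized by finite volume methods that solve Riemann problems at cell interfaces and add limited second-order corrections. Unsplit methods of this kind couple the coordinate directions through transverse terms. The standard constructions are Colella's CTU method [1] and LeVeque's wave propagation algorithm [9, 10], which were extended to three dimensions by Saltzman [12] and by Langseth and LeVeque [6]. They underlie Clawpack and, in various forms, the astrophysics codes Athena [3] and FLASH [8].

A main attraction of these methods is that they are taken to be stable as long as the largest directional Courant number $\nu$ is at most one. To our knowledge, the evidence for the second-order schemes consists of experiments and of von Neumann analyses for particular equations, often evaluated numerically [1, 6, 9]. Such an analysis covers neither general flux matrices nor limiters. Total variation arguments do not fill the gap, since two-dimensional TVD schemes are at most first-order accurate [5].

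General results exist for other schemes. The two-dimensional Lax–Wendroff scheme is stable for symmetric systems if $\nu\le 1/\sqrt8$ [7, 4]. Strang [13] reached the one-dimensional limit by averaging dimensional splittings. His argument covers the first-order CTU method, but not its second-order corrections. The positive schemes of Liu and Lax [11] combine limiters with Friedrichs' $\ell^2$ theory, using Runge–Kutta stages and smaller time steps. The work closest to our treatment of limiters is that of Després [2], who replaced total variation by quadratic stability and proved convergence of two-dimensional flux-limited schemes for scalar transport with constant velocity.

Here we treat arbitrary symmetric systems by an energy method. We write the first-order part of a scheme as an average of upwind sweeps, as in [13], and use the dissipation of each sweep to control one part of the second-order correction. This gives the following results.

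- *Stability up to $\nu=1$ in two dimensions:* The CTU and wave propagation schemes dissipate an explicit energy for a class of limiters that includes minmod, van Leer and MC. Stability persists for Lipschitz coefficients.
- *Counterexamples in three dimensions:* The unlimited schemes of [12] and [6] can be unstable with $\nu<1$. The second can be unstable at any $\nu>0$, whereas the CTU schemes are stable below an absolute threshold.
- *Three-dimensional schemes that are stable up to $\nu=1$:* It suffices to change the weights with which the corrections are propagated transversally.
- *Convergence with limiters:* All schemes that we prove energy stable converge for $L^2$ data, with order $s/2$ for $H^s$ data, $0<s\le1$.

Section 2 recalls the schemes. Energy stability is proved in Section 3 and convergence in Section 4. Section 5 treats the established three-dimensional schemes, and Section 6 gives two explicit examples.

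## 2. Background

### 2.1. Recap: Limited upwind schemes

Let $d\in\{2,3\}$ and let $A_1,\dots,A_d$ be real symmetric $N\times N$ matrices. We consider

$$
\partial_t q+\sum_{k=1}^d A_k\,\partial_{x_k}q=0,\qquad q(0)=q_0\in L^2(\mathbb R^d;\mathbb R^N). \tag{2.1}
$$

The grid is Cartesian with widths $\Delta x_k$, and $h:=\max_k\Delta x_k$. Grid functions are identified with piecewise constant functions. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the real $L^2$ inner product and norm. Set

$$
C_k:=\frac{\Delta t}{\Delta x_k}A_k=\sum_p\lambda_{kp}\Pi_{kp},\qquad \nu:=\max_{k,p}|\lambda_{kp}|,
$$

where for each $k$ the $\Pi_{kp}$ are mutually orthogonal projections with sum $I$.

Let $T_k$ be the forward shift in direction $k$, let $\delta_k:=T_k-I$, and let $C_k^\pm:=\frac12(C_k\pm|C_k|)$. The upwind increment and the upwind step are

$$
a_k:=T_k^{-1}C_k^+\delta_k+C_k^-\delta_k,\qquad X_k:=I-a_k. \tag{2.2}
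$$

The waves of a grid function $u$ are $W_{kp}:=\Pi_{kp}\delta_ku$. The upwind neighbor $W^{\rm up}_{kp}$ is $T_k^{-1}W_{kp}$ if $\lambda_{kp}\ge0$ and $T_kW_{kp}$ otherwise. A limiter replaces $W_{kp}$ by a wave $\widetilde W_{kp}$ with values in the range of $\Pi_{kp}$. The one-dimensional high-resolution method [10] is $u\mapsto X_ku+r_k$, with the correction

$$
r_k:=\frac12\,\delta_k^*\sum_p|\lambda_{kp}|\,(1-|\lambda_{kp}|)\,\widetilde W_{kp}. \tag{2.3}
$$

This is also the MUSCL–Hancock method with slopes limited in characteristic variables.

We call a limiter *admissible* if there is a fixed $\omega\in[0,1]$ such that, at every interface,

$$
|\widetilde W_{kp}|^2\le\omega\,|W_{kp}^{\rm up}|^2+(1-\omega)\,|W_{kp}|^2. \tag{2.4}
$$

The linear choices $\widetilde W=0$, $\widetilde W=W$ (Lax–Wendroff) and $\widetilde W=\frac12(W+W^{\rm up})$ (Fromm) are admissible. The usual nonlinear limiters have the form $\widetilde W=\phi(\varrho)W$ with $\varrho=W^{\rm up}\cdot W/|W|^2$. The minmod, van Leer, van Albada and MC limiters satisfy $|\phi(\varrho)|\le\frac12|1+\varrho|$, so they are admissible with $\omega=\frac12$. Superbee is not admissible.

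### 2.2. Recap: Transverse propagation

For (2.1), a transverse Riemann solve in direction $j$ amounts to applying $a_j$. With all corrections computed from $u=u^n$, the schemes of interest read

$$
u^{n+1}=u-\sum_k(a_ku-r_k)+\frac12\sum_{j\ne k}a_j(a_ku-\mu r_k)-\frac16\sum_{i,j,k\ \rm distinct}a_ia_j(a_ku-\gamma r_k). \tag{2.5}
$$

The sums run over ordered tuples, and the last one is empty if $d=2$. The constants $\mu$ and $\gamma$ affect neither conservation nor the formal second order.

Let $G$ be the mean of the $d!$ ordered products of $X_1,\dots,X_d$. Let $S_k^l$ be the mean of the ordered products of $l$ distinct operators $X_i$ with $i\neq k$, where $S_k^0=I$. Expanding these products shows that (2.5) is

$$
u^{n+1}=Gu+\sum_kM_kr_k,\qquad M_k=\sum_{l=0}^{d-1}m_lS_k^l. \tag{2.6}
$$

The weights sum to one and are given by

$$
(m_0,m_1)=\left(1-\tfrac\mu2,\ \tfrac\mu2\right)\quad(d=2),\qquad
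(m_0,m_1,m_2)=\left(1-\mu+\tfrac\gamma3,\ \mu-\tfrac{2\gamma}3,\ \tfrac\gamma3\right)\quad(d=3).
$$

The established methods, with piecewise linear states in the CTU case, correspond to the following parameters.

| $d$ | Method | Parameters | Weights |
|---|---|---|---|
| 2 | CTU or wave propagation with first-order transverse terms [1, 9] | $\mu=0$ | $(1,0)$ |
| 2 | CTU with transverse fluxes from the predicted states [1, 3] | $\mu=1$ | $(\frac12,\frac12)$ |
| 2 | Wave propagation with transverse correction waves [9] | $\mu=2$ | $(0,1)$ |
| 3 | Twelve-solve CTU [12], in the form of [3, §5.1] | $(\mu,\gamma)=(1,1)$ | $(\frac13,\frac13,\frac13)$ |
| 3 | Wave propagation method $(2,2,2)$ [6] | $(\mu,\gamma)=(2,3)$ | $(0,0,1)$ |

The six-solve CTU scheme [3, §5.2] is (2.5) with $d=3$, $\mu=1$ and the last sum deleted.

## 3. Energy stability up to Courant number one

For $\nu\le1$ we define

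$$
D_k:=(|C_k|-C_k^2)^{1/2}\delta_k,\qquad L_k:=D_k^*D_k.
$$

Since $\|\delta_k\|\le2$ and $0\le|C_k|-C_k^2\le\frac14I$, we have $\|D_k\|\le1$.

We call the scheme (2.5) *balanced* if its weights are nonnegative and, when $d=3$, also $m_1=\frac23$. Equivalently,

$$
0\le\mu\le2\quad(d=2),\qquad\qquad \tfrac23\le\mu\le\tfrac43,\quad\gamma=\tfrac32\mu-1\quad(d=3).
$$

All two-dimensional methods in the table are balanced.

**Theorem 3.1 (Energy stability).** *Let the scheme (2.5) be balanced, let the limiter be admissible, and let $\nu\le1$. Then the energy*

$$
E(u):=\|u\|^2+\frac\mu4\sum_k\|D_ku\|^2 \tag{3.1}
$$

*satisfies $E(u^{n+1})\le E(u^n)$. In particular, $\|u^n\|\le\sqrt2\,\|u^0\|$ for all $n$.*

The proof rests on four lemmas. The first two concern a single direction.

**Lemma 3.2 (Upwind dissipation).** *We have $X_k^*X_k=X_kX_k^*=I-L_k$. If $\nu\le\frac12$, then also $\|a_kv\|=\|a_k^*v\|\le\sqrt{2\nu}\,\|D_kv\|$ for all $v$.*

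*Proof.* On the range of $\Pi_{kp}$ we have $X_k=(1-\lambda)I+\lambda T_k^{\mp1}$ with $\lambda=|\lambda_{kp}|$. This operator is normal, and

$$
X_k^*X_k=I-\lambda(1-\lambda)\delta_k^*\delta_k,\qquad a_k^*a_k=\lambda^2\delta_k^*\delta_k.
$$

Finally, $\lambda^2\le2\nu\lambda(1-\lambda)$ if $\lambda\le\nu\le\frac12$. ∎

**Lemma 3.3 (Limiter bound).** *For an admissible limiter, $r_k=\frac12D_k^*w_k$ with $\|w_k\|\le\|D_ku\|$.*

*Proof.* Put $w_k:=\sum_p\big(|\lambda_{kp}|(1-|\lambda_{kp}|)\big)^{1/2}\,\widetilde W_{kp}$. Summing (2.4) over the grid gives $\|\widetilde W_{kp}\|\le\|W_{kp}\|$. The claim follows because waves of different families are orthogonal. ∎

No other property of the limiter will be used. The next lemma reduces the nonlinear problem to an inequality between quadratic forms. It holds for arbitrary bounded operators $G$ and $M_k$.

**Lemma 3.4 (Energy criterion).** *Let $H\ge I$ be bounded and self-adjoint. Suppose that for all $u$ and $z$,*

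$$
2\langle Gu,z\rangle+\frac12\sum_k\big(\|D_ku\|^2+\|D_kM_k^*z\|^2\big)\le\langle Hu,u\rangle+\langle H^{-1}z,z\rangle. \tag{3.2}
$$

*Then for arbitrary $u,w_1,\dots,w_d$, the function $y:=Gu+\frac12\sum_kM_kD_k^*w_k$ satisfies*

$$
\langle Hy,y\rangle\le\langle Hu,u\rangle+\frac12\sum_k\big(\|w_k\|^2-\|D_ku\|^2-\|w_k-D_kM_k^*Hy\|^2\big). \tag{3.3}
$$

*Proof.* For every $z$, polarization gives

$$
2\langle y,z\rangle=2\langle Gu,z\rangle+\frac12\sum_k\big(\|w_k\|^2+\|D_kM_k^*z\|^2-\|w_k-D_kM_k^*z\|^2\big).
$$

Insert (3.2) and choose $z=Hy$. ∎

It remains to collect the dissipation of the first-order part. Let $Z_k^l$ be the mean of $\|D_kS^*z\|^2$ over the products $S$ that define $S_k^l$. In particular, $Z_k^0=\|D_kz\|^2$.

**Lemma 3.5 (Sweep estimate).** *For all $u$, $z$ and $\sigma\in[0,1]$,*

$$
2\langle Gu,z\rangle\le\|u\|^2+\|z\|^2-\frac1d\sum_k\Big(\sum_{l=0}^{d-2}Z_k^l+\sigma Z_k^{d-1}+(1-\sigma)\|D_ku\|^2\Big).
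$$

*Proof.* Fix an ordering $(k_1,\dots,k_d)$ of the directions, and set $z_0:=z$ and $z_l:=X_{k_l}^*z_{l-1}$. By Lemma 3.2,

$$
\|z_l\|^2=\|z_{l-1}\|^2-\|D_{k_l}z_{l-1}\|^2. \tag{3.4}
$$

The last sweep can act on either argument of the inner product. This gives two bounds:

$$
\begin{aligned}
2\langle u,z_d\rangle&\le\|u\|^2+\|z_d\|^2=\|u\|^2+\|z_{d-1}\|^2-\|D_{k_d}z_{d-1}\|^2,\\
2\langle u,z_d\rangle&=2\langle X_{k_d}u,z_{d-1}\rangle\le\|u\|^2+\|z_{d-1}\|^2-\|D_{k_d}u\|^2.
\end{aligned}
$$

Combine them with weights $\sigma$ and $1-\sigma$, expand $\|z_{d-1}\|^2$ by (3.4), and average over all orderings. The mean of $z_d$ is $G^*z$, and each direction occupies each position with frequency $1/d$. ∎

*Proof of Theorem 3.1.* The weights are nonnegative and sum to one, so convexity gives

$$
\tfrac12\|D_kM_k^*z\|^2\le\tfrac12\sum_lm_lZ_k^l.
$$

Sum over $k$ and add Lemma 3.5 with $\sigma=\frac d2m_{d-1}\in[0,1]$. The terms $Z_k^{d-1}$ cancel. If $d=3$, the terms $Z_k^1$ cancel as well, because $m_1=\frac23$. Hence the left-hand side of (3.2) is at most

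$$
\|u\|^2+\|z\|^2+\Big(\frac12-\frac1d+\frac{m_{d-1}}2\Big)\sum_k\|D_ku\|^2-\Big(\frac1d-\frac{m_0}2\Big)\sum_k\|D_kz\|^2.
$$

Both coefficients in parentheses equal $\mu/4$. For $d=2$ this is immediate. For $d=3$ it follows from $m_0=\frac13-m_2$ and $\mu=\frac23+2m_2$.

With $K:=\frac\mu4\sum_kL_k$, the bound is therefore $\langle(I+K)u,u\rangle+\langle(I-K)z,z\rangle$. Since $I-K\le(I+K)^{-1}$, inequality (3.2) holds with $H=I+K$. Lemmas 3.3 and 3.4 now give $E(u^{n+1})\le E(u^n)$. The norm bound follows from $\|K\|\le d\mu/4\le1$. ∎

**Remark 3.6.** The condition $\nu\le1$ is sharp. On a periodic grid, where the same proof applies, take a mode that alternates in sign in direction $k$ and is constant in the other directions. Let it point along an eigenvector of $C_k$ whose eigenvalue has modulus $\nu$. With Fromm waves or the nonlinear limiters listed above, one step multiplies this mode by $1-2\nu$. With Lax–Wendroff waves the factor is $1-2\nu^2$.

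**Remark 3.7.** Two balanced three-dimensional schemes are easy to obtain from existing codes. The choice $(\mu,\gamma)=(1,\frac12)$ has the Simpson weights $(\frac16,\frac23,\frac16)$. It is the twelve-solve scheme in which the $\Delta t/3$ updates use the mean of the first-order and high-resolution fluxes. The choice $(\mu,\gamma)=(\frac23,0)$ needs no double transverse propagation of the corrections.

Because the proof does not use the Fourier transform, it extends to variable coefficients.

**Corollary 3.8 (Variable coefficients).** *Let $A_k(x)=\sum_ps_{kp}(x)\Pi_{kp}(x)$ with bounded Lipschitz speeds $s_{kp}$ and Lipschitz orthogonal projections $\Pi_{kp}$. Evaluate these at the interface midpoints in (2.2), (2.3) and $D_k$. If the assumptions of Theorem 3.1 hold and $\Delta t\le1$, then $E(u^{n+1})\le(1+C\Delta t)E(u^n)$, with $C$ independent of the grid.*

*Proof.* Between neighboring interfaces in direction $k$, the matrices $C_k^\pm$ change by $O(\Delta t)$. They therefore commute with $T_k$ up to $O(\Delta t)$, and the operator identities of Lemma 3.2 hold up to $O(\Delta t)$ in norm.

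The numbers $|\lambda_{kp}^\pm|(1-|\lambda_{kp}^\pm|)$ also change by $O(\Delta t)$. Shifting the index in the upwind terms of (2.4), separately for positive and negative speeds, gives $\|w_k\|^2\le\|D_ku\|^2+C\Delta t\|u\|^2$.

All operators remain uniformly bounded, and $\|D_k\|\le1$ still holds. The proof of Theorem 3.1 thus yields $E(u^{n+1})\le E(u^n)+C\Delta t(\|u^n\|^2+\|u^{n+1}\|^2)$. The claim follows from $\|u^{n+1}\|\le C\|u^n\|$. ∎

## 4. Convergence

We return to constant coefficients. A limited scheme is nonlinear, so the Lax equivalence theorem does not apply. We use the last term of (3.3) instead.

**Theorem 4.1 (Convergence).** *Under the assumptions of Theorem 3.1, let $u^0$ consist of the cell averages of $q_0$. There is an absolute constant $C$ such that for $n\ge1$ and $t_n=n\Delta t$,*

$$
\|u^n-q(t_n)\|\le C\,\big\|\min\{1,\sqrt n\,h|\xi|\}\,\widehat q_0(\xi)\big\|_{L^2(d\xi)}. \tag{4.1}
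$$

*If $h/\Delta t$ stays bounded, the scheme therefore converges for every $q_0\in L^2$, uniformly on bounded time intervals. The error is $O\big((t_nh)^{s/2}\big)$ for $q_0\in H^s$, $0<s\le1$.*

We first record the consistency errors. For $V\in H^2$, let $U$ solve (2.1) with datum $V$, and let $v^n$ be the cell averages of $U(t_n)$. Set

$$
\tau^n:=Gv^n+\frac12\sum_kM_kL_kv^n-v^{n+1},\qquad \epsilon_1:=h\|\nabla V\|,\qquad\epsilon_2:=h^2\|\nabla^2V\|.
$$

**Lemma 4.2 (Consistency).** *We have $\|D_kv^n\|+\|v^n-U(t_n)\|\le C\epsilon_1$ and $\|L_kv^n\|+\|\tau^n\|\le C\epsilon_2$.*

*Proof.* Cell averaging is an $L^2$ contraction that commutes with grid shifts, and (2.1) conserves the norms of all derivatives. This and the Poincaré inequality give the first three bounds. For the last one, put $\theta_k=\xi_k\Delta x_k$. The symbol of $G+\frac12\sum_kM_kL_k$ and the exact symbol $\exp(-\mathrm i\sum_k\theta_kC_k)$ both equal $I-\mathrm i\sum_k\theta_kC_k+O(|\theta|^2)$, uniformly for $\theta\in\mathbb R^d$. ∎

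*Proof of Theorem 4.1.* We use only that (3.2) holds with $I\le H\le4I$, and write $E(u)=\langle Hu,u\rangle$. Let $w_k$ be given by Lemma 3.3 for $u^n$. Set $e^n:=u^n-v^n$ and $\widetilde w_k:=w_k-D_kv^n$. Then

$$
y:=e^{n+1}-\tau^n=Ge^n+\frac12\sum_kM_kD_k^*\widetilde w_k.
$$

Let $\eta_k:=M_k^*Hy$. Since $\|w_k\|\le\|D_ku^n\|$,

$$
\begin{aligned}
\|\widetilde w_k\|^2-\|D_ke^n\|^2&\le-2\langle\widetilde w_k-D_ke^n,D_kv^n\rangle\\
&=-2\langle\widetilde w_k-D_k\eta_k,D_kv^n\rangle+2\langle e^n-\eta_k,L_kv^n\rangle\\
&\le\|\widetilde w_k-D_k\eta_k\|^2+\|D_kv^n\|^2+2\langle e^n-\eta_k,L_kv^n\rangle.
\end{aligned}
$$

Apply (3.3) to $e^n$ and $\widetilde w_k$. Its last term cancels the first term on the right, which leaves

$$
E(y)\le E(e^n)+\sum_k\Big(\tfrac12\|D_kv^n\|^2+\langle e^n-\eta_k,L_kv^n\rangle\Big).
$$

By Lemma 4.2 and $\|\eta_k\|\le C(\|e^{n+1}\|+\epsilon_2)$, it follows that

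$$
E(e^{n+1})\le E(e^n)+C\big(\epsilon_1^2+\epsilon_2^2+\epsilon_2\|e^n\|+\epsilon_2\|e^{n+1}\|\big).
$$

Summation and Young's inequality give $\max_{l\le n}\|e^l\|\le C(\|e^0\|+\sqrt n\,\epsilon_1+n\epsilon_2)$.

Now $\|e^0\|\le\|q_0-V\|=\|q(t_n)-U(t_n)\|$. With $\epsilon:=\sqrt n\,h$ we obtain

$$
\|u^n-q(t_n)\|\le C\big(\|q_0-V\|+\epsilon\|\nabla V\|+\epsilon^2\|\nabla^2V\|\big).
$$

Choosing $\widehat V=\widehat q_0\,\mathbf 1_{\{\epsilon|\xi|\le1\}}$ proves (4.1). The remaining claims follow from dominated convergence and $\min\{1,x\}\le x^s$. ∎

## 5. The established three-dimensional schemes

In Lemma 3.5, the dissipation of the first sweep is measured at $z$, and that of the last sweep can be measured at $u$. In three dimensions there is also a middle sweep, whose dissipation is measured at neither. The weight $m_1=\frac23$ matches this dissipation exactly. We now show that no smaller weight works.

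### 5.1. Instability

With Lax–Wendroff or Fromm waves the scheme is linear. Its amplification matrix is obtained by replacing $T_k$ with $e^{\mathrm i\theta_k}$. We call the scheme *exponentially unstable* if this matrix has spectral radius greater than one for some $\theta$. The $L^2$ norm of the $n$-step operator then grows exponentially in $n$.

**Theorem 5.1 (Instability).** *Let $d=3$.*

*(a) Suppose that $m_1<\frac23$ and that Lax–Wendroff or Fromm waves are used. There is a symmetric $2\times2$ system for which (2.5) is exponentially unstable at $\nu=1$ and at all $\nu<1$ sufficiently close to one. This applies to both three-dimensional methods in the table.*

*(b) For every $\nu\in(0,1]$ there is a symmetric $2\times2$ system for which the method $(\mu,\gamma)=(2,3)$ with Lax–Wendroff waves is exponentially unstable at Courant number $\nu$.*

*Proof.* (a) For $\alpha\in(0,1)$ take

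$$
C_1=\alpha P,\qquad P=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad C_2=-C_3=\operatorname{diag}(1,-1),\qquad\theta=(\xi,\eta,\eta).
$$

Then $r_2=r_3=0$ and $X_2=X_3^{-1}=\operatorname{diag}(e^{-\mathrm i\eta},e^{\mathrm i\eta})$. With $c:=\cos\eta$ this gives

$$
G=\tfrac23X_1+\tfrac16(X_2X_1X_3+X_3X_1X_2),\qquad M_1=(1-m_1+m_1c)I.
$$

The symbol of $a_1$ is $\alpha(1-e^{-\mathrm i\xi})P$. The symbol of $r_1$ is $\alpha(1-\alpha)(1-\cos\xi)\psi P$, where $\psi=1$ for Lax–Wendroff waves and $\psi=\frac12(1+e^{-\mathrm i\xi})$ for Fromm waves.

The vector $(1,1)^\top$ is an eigenvector of $P$ with eigenvalue $1$, and of $\frac12(X_2PX_3+X_3PX_2)$ with eigenvalue $c^2$. It is therefore an eigenvector of the amplification matrix, and its eigenvalue $g$ satisfies

$$
\operatorname{Re}g=1+\alpha(1-\cos\xi)\Big[(1-\alpha)(1-m_1+m_1c)\operatorname{Re}\psi-\frac{2+c^2}3\Big].
$$

As $\alpha,\xi\to0$, the bracket tends to $(1-c)\big(\frac{1+c}3-m_1\big)$. Since $m_1<\frac23$, this limit is positive for some $c<1$. Thus $\operatorname{Re}g>1$ for small $\alpha,\xi>0$. The spectral radius depends continuously on $\Delta t$, so the instability persists for slightly smaller time steps.

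(b) Let $\beta=s^2=\nu/200$. Let $P_1$, $P_2$ and $P_3$ be the orthogonal projections onto $(0,1)^\top$, $(s,\sqrt{1-s^2})^\top$ and $(-s,\sqrt{1-s^2})^\top$. Take

$$
C_1=\nu P_1,\quad C_2=\beta P_2,\quad C_3=\beta P_3,\qquad e^{\mathrm i\theta_1}=\frac{12+5\mathrm i}{13},\quad\theta_2=\theta_3=\frac\pi2.
$$

The symbol of $a_1$ is $aP_1$. For $k=2,3$, the symbols of $a_k$ and $r_k$ are $bP_k$ and $\ell P_k$. Here

$$
a=\frac{\nu(1+5\mathrm i)}{13},\qquad b=\beta(1+\mathrm i),\qquad\ell=\beta(1-\beta).
$$

Conjugation by $\operatorname{diag}(-1,1)$ fixes $P_1$ and exchanges $P_2$ and $P_3$. It therefore fixes the amplification matrix, which must be diagonal. We compute its upper left entry $g$.

Products that begin or end with $P_1$ do not contribute. The upper left entries of $P_2$, $P_2P_3$ and $P_2P_1P_3$ are $s^2$, $-s^2(1-2s^2)$ and $-s^2(1-s^2)$. Hence (2.5) gives

$$
g=1-2s^2(b-\ell)-s^2(1-2s^2)\,b(b-2\ell)+\tfrac13s^2(1-s^2)\,ab(b-3\ell).
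$$

The relevant real parts are

$$
\operatorname{Re}(b-\ell)=\beta^2,\qquad\operatorname{Re}\big(b(b-2\ell)\big)=-2\beta^2(1-\beta),\qquad\operatorname{Re}\big(ab(b-3\ell)\big)=\frac{\nu\beta^2(2-12\beta)}{13}.
$$

Consequently,

$$
\operatorname{Re}g=1+s^2\beta^2\Big[\frac{\nu(1-s^2)(2-12\beta)}{39}-2\beta-4s^2(1-\beta)\Big].
$$

The bracket is at least $\nu\,(0.995\cdot1.94/39-0.03)>0$. ∎

The growth in part (b) is very slow. Section 6 contains an example with rapid growth.

### 5.2. Stability of CTU for small Courant numbers

Part (b) has no counterpart for the CTU schemes.

**Theorem 5.2 (Energy stability, three-dimensional CTU).** *There is an absolute constant $\nu_0>0$ with the following property. For every symmetric system, every admissible limiter and $\nu\le\nu_0$, the twelve-solve and six-solve schemes do not increase the energy*

$$
\langle(I-K)^{-1}u,u\rangle,\qquad K:=\tfrac14\sum_kL_k,
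$$

*and they satisfy the error estimate (4.1).*

Both schemes have the form $u^{n+1}=Gu+\sum_kM_kr_k$ with

$$
M_k=I-\tfrac12(a_i+a_j)+\tfrac\chi6(a_ia_j+a_ja_i),\qquad G=I-\sum_kM_ka_k.
$$

Here $\{i,j,k\}=\{1,2,3\}$, with $\chi=1$ for the twelve-solve scheme and $\chi=0$ for the six-solve scheme. Lemma 3.5 is replaced by the following estimate.

**Lemma 5.3 (Adjoint estimate).** *There is an absolute constant $\nu_0>0$ such that for $\nu\le\nu_0$ and every $z$, the functions $g:=G^*z$ and $\zeta_k:=M_k^*z$ satisfy*

$$
\langle(I+K)g,g\rangle+\frac12\sum_k\|D_k\zeta_k\|^2\le\langle(I-K)z,z\rangle. \tag{5.1}
$$

*Proof.* Assume $\nu\le\frac12$. Write $b_k:=a_k^*$, $f_k:=(b_i+b_j)z$ and $\widetilde f_k:=(b_i-b_j)z$, and set

$$
R^2:=\sum_k\big(\|L_kz\|^2+\|D_kf_k\|^2+\chi\|D_k\widetilde f_k\|^2\big).
$$

All implied constants below are absolute. By Lemma 3.2, the functions $\rho_k:=b_kf_k$ and $a_kf_k$ have norm $O(\sqrt\nu R)$. If $\chi=1$, the same holds for $b_kb_iz$ with $i\ne k$. Therefore

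$$
\zeta_k=z-\tfrac12f_k+O(\sqrt\nu R),\qquad g=X_k^*z-f_k+O(\sqrt\nu R).
$$

The operator $L_k$ commutes with $X_k^*$, so it maps both leading terms to functions of norm $O(R)$. The remainders thus change $\|D_k\zeta_k\|^2$ and $\|D_kg\|^2$ by $O(\sqrt\nu R^2)$. Moreover,

$$
\|D_kX_k^*z\|^2=\|D_kz\|^2-\|L_kz\|^2,\qquad\langle L_kb_kz,f_k\rangle=\langle L_kz,a_kf_k\rangle=O(\sqrt\nu R^2).
$$

Expanding the squares gives

$$
\tfrac14\|D_kg\|^2+\tfrac14\|D_kz\|^2-\tfrac12\|D_k\zeta_k\|^2=-\tfrac14\|L_kz\|^2+\tfrac18\|D_kf_k\|^2+O(\sqrt\nu R^2). \tag{5.2}
$$

Next we show that

$$
\|g\|^2-\|z\|^2+\sum_k\|D_k\zeta_k\|^2\le-\sum_k\Big(\tfrac16\|D_kf_k\|^2+\tfrac\chi{12}\|D_k\widetilde f_k\|^2\Big)+O(\sqrt\nu R^2). \tag{5.3}
$$

First let $\chi=1$. Choose the ordering in the proof of Lemma 3.5 uniformly at random, and let $Y_k$ be the state just before $X_k^*$ is applied. The mean of $Y_k$ is $\zeta_k$, and the mean of the final state is $g$. By (3.4) and convexity, the left-hand side of (5.3) is at most $-\sum_k\mathbb E\|D_k(Y_k-\zeta_k)\|^2$. Up to $O(\sqrt\nu R)$, the difference $Y_k-\zeta_k$ takes the values $\pm\frac12f_k$ with probability $\frac13$ each and $\pm\frac12\widetilde f_k$ with probability $\frac16$ each. This gives (5.3).

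Now let $\chi=0$. Then $g=z-\sum_kp_k$ with $p_k:=b_k\zeta_k=b_kz-\frac12\rho_k$. Lemma 3.2 implies

$$
2\langle v,b_kv\rangle=\|D_kv\|^2+\|b_kv\|^2\qquad\text{for all }v.
$$

We use this first with $v=\zeta_k$ and then with $v=f_k$. Together with $z=\zeta_k+\frac12f_k$ and $\sum_{i\ne k}p_i=f_k-\frac12\sum_{i\ne k}\rho_i$, it gives

$$
\begin{aligned}
\|g\|^2-\|z\|^2+\sum_k\|D_k\zeta_k\|^2&=-\frac12\sum_{i\ne k}\langle p_i,\rho_k\rangle\\
&=-\frac14\sum_k\big(\|D_kf_k\|^2+\|\rho_k\|^2\big)+\frac14\sum_{i\ne k}\langle\rho_i,\rho_k\rangle.
\end{aligned}
$$

This again implies (5.3).

Finally, sum (5.2) over $k$ and add (5.3). The left-hand side of (5.1) minus its right-hand side is then at most $(-\frac1{24}+C\sqrt\nu)R^2$, which is nonpositive for small $\nu$. ∎

*Proof of Theorem 5.2.* Since $0\le K\le\frac34I$, the operator $H:=(I-K)^{-1}$ satisfies $I\le H\le4I$ and $(I+K)^{-1}+2K\le H$. Combining

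$$
2\langle u,g\rangle\le\langle(I+K)^{-1}u,u\rangle+\langle(I+K)g,g\rangle
$$

with (5.1) proves (3.2). Lemmas 3.3 and 3.4 give the energy inequality, and the proofs of Section 4 apply unchanged. ∎

## 6. Examples

Both examples use Lax–Wendroff waves and $\theta_k=\pi$ for all $k$. The symbols of $a_k$ and $r_k$ are then $2|C_k|$ and $2(|C_k|-C_k^2)$.

The first example shows that the plain $L^2$ norm cannot replace the energy (3.1). Take $d=2$, $\mu=2$ and

$$
C_1=\operatorname{diag}\left(0,\tfrac14\right),\qquad C_2=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
$$

The amplification matrix is $\begin{pmatrix}0&9/8\\3/4&0\end{pmatrix}$, which has norm $\frac98$. It is nevertheless a contraction for the symbol $\operatorname{diag}(1,\frac{11}8)$ of the energy.

The second example shows that the three-dimensional instability occurs for a physical system. Consider acoustics in a uniform flow of Mach number $\frac12$:

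$$
\partial_tp+\tfrac12\partial_{x_1}p+\nabla\cdot v=0,\qquad\partial_tv+\tfrac12\partial_{x_1}v+\nabla p=0.
$$

Let $\Delta x_1=10\Delta t$ and $\Delta x_2=\Delta x_3=\Delta t$, so that $\nu=1$. The components $(p,v_1)$ span an invariant subspace, on which $X_2=X_3=\operatorname{diag}(-1,1)$ and $r_2=r_3=0$. There the amplification matrix is

$$
\begin{pmatrix}4/5&-1/30\\-1/30&4/5\end{pmatrix}+M_1\begin{pmatrix}7/40&2/25\\2/25&7/40\end{pmatrix}.
$$

For the wave propagation method, $M_1=I$, and the vector $(1,1)^\top$ has the eigenvalue $613/600$. This mode grows by a factor of more than $10^9$ in 1000 steps. For the balanced scheme $(\mu,\gamma)=(\frac23,0)$ we have $M_1=\operatorname{diag}(-\frac13,1)$, and the eigenvalues are approximately $0.962$ and $0.754$.

## 7. Conclusion

For linear symmetric hyperbolic systems, the one-dimensional CFL condition guarantees stability and convergence of the two-dimensional CTU and wave propagation schemes with admissible limiters. It does not do so for their established three-dimensional versions, but it does for the balanced versions introduced here.

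We have not determined the largest $\nu_0$ in Theorem 5.2. In particular, the value $\frac12$ used for the six-solve scheme remains unproved. The counterexamples concern unlimited waves, and a nonlinear limiter may suppress the growth. Parabolic reconstructions, boundaries and nonlinear fluxes are outside the present analysis.

## References

[1] P. Colella, *Multidimensional upwind methods for hyperbolic conservation laws*, J. Comput. Phys. 87 (1990), 171–200.

[2] B. Després, *Quadratic stability of flux limiters*, ESAIM Math. Model. Numer. Anal. 57 (2023); hal-03275998.

[3] T. A. Gardiner and J. M. Stone, *An unsplit Godunov method for ideal MHD via constrained transport in three dimensions*, J. Comput. Phys. 227 (2008), 4123–4141.

[4] M. Goldberg and E. Tadmor, *On the numerical radius and its applications*, Linear Algebra Appl. 42 (1982), 263–284.

[5] J. B. Goodman and R. J. LeVeque, *On the accuracy of stable schemes for 2D scalar conservation laws*, Math. Comp. 45 (1985), 15–21.

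[6] J. O. Langseth and R. J. LeVeque, *A wave propagation method for three-dimensional hyperbolic conservation laws*, J. Comput. Phys. 165 (2000), 126–166.

[7] P. D. Lax and B. Wendroff, *Difference schemes for hyperbolic equations with high order of accuracy*, Comm. Pure Appl. Math. 17 (1964), 381–398.

[8] D. Lee, *A solution accurate, efficient and stable unsplit staggered mesh scheme for three dimensional magnetohydrodynamics*, J. Comput. Phys. 243 (2013), 269–292.

[9] R. J. LeVeque, *Wave propagation algorithms for multidimensional hyperbolic systems*, J. Comput. Phys. 131 (1997), 327–353.

[10] R. J. LeVeque, *Finite Volume Methods for Hyperbolic Problems*, Cambridge University Press, 2002.

[11] X.-D. Liu and P. D. Lax, *Positive schemes for solving multi-dimensional hyperbolic systems of conservation laws II*, J. Comput. Phys. 187 (2003), 428–440.

[12] J. Saltzman, *An unsplit 3D upwind method for hyperbolic conservation laws*, J. Comput. Phys. 115 (1994), 153–168.

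[13] G. Strang, *Accurate partial difference methods I: Linear Cauchy problems*, Arch. Rational Mech. Anal. 12 (1963), 392–402.
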